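\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SET}{\mathsf{SET}}
\newcommand{\LEAF}{\mathsf{LEAF}}
\newcommand{\CHILD}{\mathsf{CHILD}}
\newcommand{\FULL}{\mathsf{FULL}}
\newcommand{\LABEL}{\mathsf{LABEL}}
\newcommand{\desc}{\mathsf{desc}}
\newcommand{\turn}{\mathsf{turn}}
\newcommand{\leader}{\mathsf{leader}}
\newcommand{\realize}{\mathsf{real}}
\newcommand{\cp}{\mathsf{copy}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Transducing laminar trees with three colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The members of a laminar set system, ordered by inclusion, form a rooted tree.
Campbell and K\"ohler proved that a monadic second-order (MSO) transduction can
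construct this tree from the set system without counting quantifiers. We give a
short, self-contained proof. We label the tree with three labels so that every
inner node carries the one label that is missing among its children. An MSO
formula recovers this labelling from the leaves, and the labelling singles out
a child of every inner node. The resulting transduction uses three colours and
one additional copy of the universe, in place of $32$ colours and $16$
additional copies.
\end{abstract}

\section{Introduction}

An MSO-transduction builds one structure from another by guessing colours,
copying elements and defining new relations with formulas of monadic
second-order logic. By the Backwards Translation
Theorem~\cite[Theorem~1.40]{CE12}, MSO properties of the output can then be
expressed on the input. Transductions that produce trees are therefore the main
tool for showing that recognizable properties are definable, for instance on
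graphs of bounded treewidth~\cite{BP16} or bounded linear
clique-width~\cite{BGP21}.

A basic task of this kind is to rebuild a tree from a structure whose elements
are only its leaves. Courcelle did this in MSO for trees of bounded degree, and
for all trees with the help of a linear order~\cite{Cou96,Cou06}.
Boja\'nczyk~\cite{Boj23} and Campbell et al.~\cite{CGKKK25} replaced the order
by modulo counting; see~\cite{Cou26} for an account of these results. Campbell
and K\"ohler~\cite{CK26} then removed the counting, which answered a question
of Courcelle. Their theorem has since been used to transduce decompositions of
graphs of bounded clique-width~\cite{Sie26}.

Let $U$ be a finite non-empty set and $\cF$ a family of non-empty subsets of
$U$.\footnote{If the empty set is allowed as a member, it gives no node of the
tree. In that case read $\SET(X)$ as $\SET(X)\land X\neq\emptyset$ throughout.}
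The set system $(U,\cF)$ is \emph{laminar} if $\cF$ contains $U$ and all
singletons, and any two of its members are disjoint or nested. Its
\emph{laminar tree} has node set $\cF$, and $Y$ is a descendant of $X$ when
$Y\subseteq X$. We view $(U,\cF)$ as a structure with universe $U$ and a set
predicate $\SET$ for membership in $\cF$. We view a tree as a structure on its
nodes with the reflexive descendant relation $\desc$. We give a new proof of
the following theorem, which apart from its last sentence
is~\cite[Theorem~2]{CK26}.

\begin{theorem}\label{thm:main}
There is an MSO-transduction $\tau$ from $\{\SET\}$-structures to
$\{\desc\}$-structures such that every laminar set system has at least one
$\tau$-image, and each of its $\tau$-images is isomorphic to its laminar tree.
The transduction uses three colours and one additional copy of the universe.
\end{theorem}

Campbell and K\"ohler give each inner node a subtree that alternates between
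keeping one child and keeping all children, and they store the leaves of these
subtrees in the colouring. Most of their proof goes into making that possible.
They split the inner nodes into $16$ ``thin'' classes, choose disjoint subtrees
within each class, and show that the subtrees can be told apart given only the
union of their leaf sets.

We keep their idea of describing an alternating subtree by its leaves, but we
never store such a subtree. It occurs only under an existential quantifier,
where it certifies the label of a single node. Subtrees for different nodes may
thus overlap freely, and none of the three steps above is needed.

We also borrow two older ideas. Singling out children by labels computed from a
colouring of the leaves is the approach of Boja\'nczyk~\cite{Boj23} and of
Boja\'nczyk and Ohlmann~\cite[Lemma~4.8]{BO24}. The latter labels are sums in
$\Z_3$, which are evaluated by counting. Representing an inner node by the leaf
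reached through one non-first child and then only first children is a standard
device; see Potthoff and Thomas~\cite{PT93} and
Courcelle~\cite[Lemma~2.4]{Cou06}. Our contribution is
Lemma~\ref{lem:witness}, which shows that a labelling that singles out children
can be read from the leaves without counting.

\section{Preliminaries}

We call the members of a laminar family $\cF$ \emph{nodes}. The singletons are
the \emph{leaves} and the other nodes are \emph{inner}. The \emph{children} of
a node $X$ are the maximal nodes properly contained in $X$. If $X$ is inner,
its children cover $X$, since singletons are nodes, and they are pairwise
disjoint by laminarity. In particular, every inner node has at least two
children.

\subsection{Logic and transductions}

Lowercase variables range over elements and uppercase variables over sets of
elements. Expressions such as $X\subseteq Y$ and $X\cap Y\neq\emptyset$
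abbreviate the obvious formulas. Leaves and children are defined by
\begin{align*}
\LEAF(X)&:=\exists x\,(X=\{x\}),\\
\CHILD(Y,X)&:=\SET(X)\land\SET(Y)\land Y\subsetneq X\land
  \lnot\exists Z\,\big(\SET(Z)\land Y\subsetneq Z\subsetneq X\big).
\end{align*}
As in~\cite{CK26}, an \emph{MSO-transduction} is a finite composition of the
following operations.
\begin{description}
\item[Colouring] adds a fixed number of unary predicates, called
  \emph{colours}. Each way of interpreting them gives an output.
\item[Copying] adds a fixed number of copies of the universe and leaves the
  existing predicates unchanged. The relation $\cp_j(x,y)$ says that $x$ is the
  $j$-th copy of the original element $y$, where the $0$-th copy of $y$ is $y$
  itself.
\item[Filtering] discards the structure unless it satisfies a given MSO
  sentence.
\item[Interpretation] restricts the universe by an MSO formula $\phi(x)$ and
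  defines each output predicate $Q$ by an MSO formula $\psi_Q$. These formulas
  are evaluated before the restriction.
\end{description}

\section{Transducing laminar trees}

Fix a laminar set system $(U,\cF)$. We record a choice of one child per inner
node in a labelling, and show that the labels can be recovered from the leaves.
The chosen children lead from each inner node to an element of its own, its
leader. A copy of the leader then stands for the node in the output.

\subsection{Witness sets}

Choose an arbitrary \emph{first child} of every inner node. Define
$\lambda\colon\cF\to\Z_3$ from the root downwards by $\lambda(U)=0$ and, for a
child $Y$ of $X$,
\[
\lambda(Y)=\begin{cases}
\lambda(X)+1&\text{if $Y$ is the first child of $X$,}\\
\lambda(X)-1&\text{otherwise.}
\end{cases}
\]
Both cases occur at every inner node $X$, so the labels of its children are
exactly the two labels other than $\lambda(X)$. That is, for every inner node
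$X$ and every $i\in\Z_3$,
\begin{equation}\label{eq:missing}
\lambda(X)=i\quad\Longleftrightarrow\quad
\text{no child of $X$ has label $i$.}\tag{$*$}
\end{equation}
The labels of the leaves are recorded in the sets
$A_i:=\{u\in U\mid\lambda(\{u\})=i\}$.

Given $i\in\Z_3$ and $B\subseteq U$, call a node \emph{hit} if it intersects
$B$. Call a node \emph{full} if it is a leaf contained in $A_i$, or an inner
node all of whose children are hit. We say that $B$ is an \emph{$i$-witness}
for a node $X$ if
\begin{description}
\item[(W1)] $X$ is hit and full, and
\item[(W2)] whenever $Z$ is a hit child of a node $Y\subseteq X$, exactly one
  of $Y$ and $Z$ is full.
\end{description}
This definition does not mention the labels of inner nodes. For intuition,
\eqref{eq:missing} is the classical rule for the losing positions of a game in
which two players take turns moving a token to a child, and a witness lists the
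leaves of a winning strategy for the second player. Figure~\ref{fig:example}
gives an example.

\begin{figure}[t]
\centering
\begin{tikzpicture}[n/.style={circle,draw,inner sep=2.5pt},
                    h/.style={n,fill=black!18}]
\node[h,label=above:$U$] (U) at (0.25,2) {$0$};
\node[h,label=left:$P$]  (P) at (-1.5,1) {$1$};
\node[h,label=right:$Q$] (Q) at (2,1)    {$2$};
\node[n,label=below:$a$] (a) at (-2.7,0) {$2$};
\node[h,label=below:$b$] (b) at (-1.5,0) {$0$};
\node[n,label=below:$c$] (c) at (-0.3,0) {$0$};
\node[h,label=below:$d$] (d) at (1.3,0)  {$0$};
\node[n,label=below:$e$] (e) at (2.7,0)  {$1$};
\draw[line width=1.8pt] (U)--(P) (P)--(a) (Q)--(d);
\draw (U)--(Q) (P)--(b) (P)--(c) (Q)--(e);
\end{tikzpicture}
\caption{The labelling $\lambda$, with thick edges leading to first children.
The set $\{b,d\}$ hits the shaded nodes and is a $0$-witness for $U$. The
elements $d,b,e$ can serve as the leaders of $U,P,Q$, respectively.}
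\label{fig:example}
\end{figure}

\begin{lemma}\label{lem:witness}
A node $X$ has an $i$-witness if and only if $\lambda(X)=i$.
\end{lemma}

\begin{proof}
Let $B$ be an $i$-witness for $X$. We show by induction on $|Y|$ that a hit
node $Y\subseteq X$ is full if and only if $\lambda(Y)=i$. By (W1), this gives
$\lambda(X)=i$. For leaves the claim is the definition of $A_i$, so let $Y$ be
inner. If $Y$ is full, then all its children are hit, and by (W2) none of them
is full. By induction none has label $i$, so $\lambda(Y)=i$ by
\eqref{eq:missing}. If $Y$ is not full, take a hit child of $Y$, which exists
because $Y$ is hit. This child is full by (W2) and has label $i$ by induction,
so $\lambda(Y)\neq i$ by \eqref{eq:missing}.

Conversely, let $\lambda(X)=i$. Grow a subtree $H$ downwards from $X$ as
follows. At an inner node with label $i$, keep all children. At any other inner
node, keep exactly one child, chosen to have label $i$; such a child exists by
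\eqref{eq:missing}. Then every edge of $H$ has exactly one end with label $i$.

Let $B:=\{u\in U\mid\{u\}\text{ is a node of }H\}$. A node $Y\subseteq X$ is
hit if and only if it belongs to $H$, because $H$ is the union of the paths
from $X$ to the leaves $\{u\}$ with $u\in B$. Since inner nodes have at least
two children, an inner node of $H$ is therefore full exactly when it has label
$i$. The same holds for leaves by the definition of $A_i$. So $X$ is hit and
full, and every edge of $H$ has exactly one full end. These are (W1) and (W2).
\end{proof}

\subsection{The colouring}

For each inner node $X$, step to some non-first child of $X$ and then follow
first children until a leaf $\{r_X\}$ is reached. We call $r_X$ the
\emph{leader} of $X$, and we let $R$ be the set of all leaders. Our three
colours are $A_1$, $A_2$ and $R$. In formulas, $A_0$ abbreviates the complement
of $A_1\cup A_2$.

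\begin{lemma}\label{lem:leader}
There is an MSO formula $\leader(r,X)$ over $\{\SET,A_1,A_2,R\}$, independent
of $(U,\cF)$, which under this colouring holds exactly when $X$ is an inner
node and $r=r_X$.
\end{lemma}

\begin{proof}
Writing out the definition of an $i$-witness gives
\begin{align*}
\FULL_i(Y,B):={}&\big(\LEAF(Y)\to Y\subseteq A_i\big)\land
   \forall Z\,\big(\CHILD(Z,Y)\to Z\cap B\neq\emptyset\big),\\
\LABEL_i(X):={}&\exists B\,\Big(X\cap B\neq\emptyset\land\FULL_i(X,B)\land{}\\
 &\qquad\forall Y\,\forall Z\,\Big[\big(Y\subseteq X\land\CHILD(Z,Y)\land
   Z\cap B\neq\emptyset\big)\\
 &\qquad\qquad\qquad\to
   \big(\FULL_i(Y,B)\leftrightarrow\lnot\FULL_i(Z,B)\big)\Big]\Big).
\end{align*}
By Lemma~\ref{lem:witness}, a node $X$ satisfies $\LABEL_i(X)$ if and only if
$\lambda(X)=i$. Say that an element $r$ \emph{turns at} $X$ if it lies in a
non-first child of $X$. By the definition of $\lambda$, this is expressed by
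\[
\turn(r,X):=\exists Y\,\Big(\CHILD(Y,X)\land r\in Y\land
  \bigvee_{i\in\Z_3}\big(\LABEL_i(X)\land\LABEL_{i-1}(Y)\big)\Big).
\]
The nodes containing $r_X$ form a chain. By construction, $r_X$ turns at $X$
and at no node below $X$. Hence $X$ is the smallest node at which $r_X$ turns,
and we can take
\[
\leader(r,X):=R(r)\land\turn(r,X)\land
  \forall X'\,\big(\turn(r,X')\to X\subseteq X'\big).\qedhere
\]
\end{proof}

\subsection{The transduction}

As in~\cite{CK26}, it remains to guess the colours and check that every inner
node receives a leader.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The transduction $\tau$ consists of four steps.
\begin{enumerate}
\item Colour the universe with $A_1$, $A_2$ and $R$.
\item Filter by the sentence
$\forall X\,\big((\SET(X)\land\lnot\LEAF(X))\to\exists!\,r\ \leader(r,X)\big)$.
\item Add one copy of the universe.
\item With $\leader$ relativized to the original elements, let
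\[
\realize(x,X):=\big(\cp_0(x,x)\land X=\{x\}\big)\lor
  \exists r\,\big(\cp_1(x,r)\land\leader(r,X)\big),
\]
and apply the interpretation
\begin{align*}
\phi(x)&:=\exists X\ \realize(x,X),\\
\psi_{\desc}(x,y)&:=\exists X\,\exists Y\,
  \big(\realize(x,X)\land\realize(y,Y)\land X\subseteq Y\big).
\end{align*}
\end{enumerate}
The colouring of Lemma~\ref{lem:leader} passes the filter, so $(U,\cF)$ has a
$\tau$-image.

Now take any colouring that passes the filter. Whatever the colours are,
$\leader(r,X)$ implies that $X$ has a child, so $X$ is an inner node. Also,
$\leader(r,X)$ and $\leader(r,X')$ together imply $X\subseteq X'\subseteq X$.
With the filter, this shows that $\leader$ defines an injection from the inner
nodes into $U$. Consequently $\realize$ is a bijection between the output
universe and $\cF$: it matches the original elements with the leaves, and the
retained copies with the inner nodes. Under this bijection $\psi_{\desc}$ is
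inclusion, so the output is isomorphic to the laminar tree.
\end{proof}

\subsection{Beyond laminar set systems}

The leaves of the output are the original elements of $U$. Keeping $\SET$ in
the last step therefore gives the overlay form of the theorem
in~\cite[Section~3.3]{CK26}, in which the tree is added to the input structure.
Moreover, $\leader(r,X)$ always implies $r\in X$, so each inner node has a
definable representative among its own elements. These are the two features
from which Campbell and K\"ohler, building on~\cite{CGKKK25}, derive
MSO-transductions for modular decompositions, cotrees, split decompositions and
bi-join decompositions. We refer to~\cite[Section~3.4]{CK26} for that
derivation.

\end{document}
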